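\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Quantum spin dynamics via planar Brownian motion\\ without the ultra-diffusive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wiener-regularized path integrals yield the time evolution of a quantum spin in the limit of infinite diffusion constant $\nu$. Building on the planar formula of Bodmann, Leschke and Warzel, we derive one that is exact at finite $\nu$, after a uniquely determined renormalization of the coupling constants. If the plane is mapped onto the phase space by an elliptic function, the new formula holds for all times once $\nu$ exceeds an explicit threshold. Without any renormalization, an explicit signed combination of planar Wiener measures gives the propagator with an error of order $e^{-2\nu t}$. By contrast, we prove that the error of the original planar formula is exactly of order $1/\ln\nu$.
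\end{abstract}

\section{Introduction}

Feynman's sum over histories \cite{Fey} is hard to set up for a quantum spin, and the meaning of continuum coherent-state path integrals is still being discussed \cite{Urb}. A rigorous version with continuous paths was found by Daubechies and Klauder \cite{DK}, who integrate over Brownian motion on the sphere and then send its diffusion constant $\nu$ to infinity. Bodmann, Leschke and Warzel \cite{BLW1,BLW2} replaced the sphere by the Euclidean plane. Later work has carried the method over to the torus \cite{BK}, to K\"ahler manifolds \cite{Cha,Bod1,Yam2} and to compact Lie groups \cite{Yam1}. All these formulas require the limit $\nu\to\infty$. For the planar spin formula, whose regularizing operator has no spectral gap, we are not aware of any estimate of the error at finite $\nu$.

The present paper improves the planar formula in three ways. Result A removes the limit. Result B leaves the Hamiltonian unrenormalized and achieves uniform, exponentially fast convergence. Result C gives the leading error of the original formula, which turns out to decay only logarithmically. The main new ingredient in A and B is a parametrization of the spin coherent vectors by theta functions. It keeps the Brownian motion flat and produces a spectral gap with a lower bound independent of the spin quantum number.

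\section{Basic definitions, results, and comments}

Fix a {\bf spin quantum number} $j\in\{0,1/2,1,\dots\}$, and let $\ket{j,-j},\dots,\ket{j,j}$ be the standard orthonormal basis of $\C^{2j+1}$. We write $z=z_1+iz_2$ and $z^*=z_1-iz_2$. As in Ref.~\cite{BLW1}, the {\bf coherent vectors} are
\begin{equation}
\ket{z}:=\Big(\frac{2j+1}{\pi}\Big)^{1/2}(1+|z|^2)^{-j-1}\sum_{k=0}^{2j}\binom{2j}{k}^{1/2}z^k\,\ket{j,k-j},\qquad z\in\C .
\end{equation}
A bounded measurable function $h$ on $\C$ is called a {\bf contravariant symbol} of the operator $\cT(h):=\int_\C d^2z\,h(z)\ket{z}\bra{z}$. The operator $\cT(1)$ is the identity.

The map $\cT$ is injective on the span of the $(2j+1)^2$ functions $z^kz^{*l}(1+|z|^2)^{-2j}$ with $0\le k,l\le 2j$. Indeed, $\cT(h)=0$ means that $h$ is orthogonal to this span for the measure $(1+|z|^2)^{-2}d^2z$. Hence every operator $\cY$ on $\C^{2j+1}$ has exactly one symbol in the span, its {\bf minimal symbol} $\sigma(\cY)$. It is real if and only if $\cY$ is self-adjoint. We put
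\begin{equation}
\Lambda:=\max_{\|\cY\|=1}\|\sigma(\cY)\|_\infty\ \ge 1 ,
\end{equation}
a number that depends only on $j$.

We use two {\bf charts}. Each consists of two entire functions without common zeros and a set $F\subseteq\C$. The {\bf stereographic chart} is $\theta_0(w):=1$, $\theta_1(w):=w$, $F:=\C$. The {\bf elliptic chart} is
\begin{equation}\label{theta}
\theta_k(w):=\sum_{n\in k+2\mathbb Z}e^{-\pi n^2/2+2\pi inw}\quad(k=0,1),\qquad F:=[0,1]\times[0,1/2].
\end{equation}
In both cases let $Z:=\theta_1/\theta_0$, $\rho:=|\theta_0|^2+|\theta_1|^2$ and $\omega:=\theta_0\theta_1'-\theta_1\theta_0'$, and define
\begin{equation}\label{Omega}
\ket{\Omega_w}:=\Big(\frac{2j+1}{\pi}\Big)^{1/2}\frac{\omega(w)}{\rho(w)^{j+1}}\sum_{k=0}^{2j}\binom{2j}{k}^{1/2}\theta_0(w)^{2j-k}\,\theta_1(w)^k\,\ket{j,k-j}.
\end{equation}
Away from the poles of $Z$, this is $Z'(w)\ket{Z(w)}$ times a phase factor. In the stereographic chart $\ket{\Omega_w}=\ket{w}$.

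Let $\mu^{(\nu)}_{w,0;w',t}$ be the {\bf pinned Wiener measure} on continuous paths $b=b_1+ib_2$ in the plane with $b(0)=w$ and $b(t)=w'$. It belongs to the generator $\nu\Delta$ and has total mass $(4\pi\nu t)^{-1}e^{-|w-w'|^2/4\nu t}$. For a bounded symbol $h_s(z)$, possibly complex and time-dependent, the basic {\bf path integral} is
\begin{equation}\label{P}
\begin{split}
P^\nu_t[h](w,w'):=\int d\mu^{(\nu)}_{w,0;w',t}\,\exp\Big\{&(j+1)\nu\int_0^t ds\,(\Delta\ln\rho)(b(s))-i\int_0^t ds\,h_{t-s}\big(Z(b(s))\big)\\
&+i(j+1)\int_0^t\big[(\partial_1\ln\rho)(b)\,db_2-(\partial_2\ln\rho)(b)\,db_1\big]\Big\}.
\end{split}
\end{equation}
The stochastic integral may be read in the sense of It\^o or of Stratonovich, since its vector field has zero divergence. The path integrand is bounded, because $\Delta\ln\rho=4|\omega|^2/\rho^2$ is. In the stereographic chart and for time-independent $h$, (\ref{P}) is the path integral of Refs.~\cite{BLW1,BLW2}. Their main result, for bounded continuous $h$, is the pointwise {\bf ultra-diffusive limit}
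\begin{equation}\label{old}
\bra{z}e^{-it\cT(h)}\ket{z'}=\lim_{\nu\to\infty}P^\nu_t[h](z,z').
\end{equation}

\medskip\noindent
{\bf Result A (exact formula).} {\it Let $\cH_s$, $s\ge0$, be a continuous family of self-adjoint operators on $\C^{2j+1}$ with $\|\cH_s\|\le\kappa$. Let $\cU_t$ solve $i\dot\cU_t=\cH_t\,\cU_t$ with $\cU_0=1$. In either chart and for every $\nu>0$ there is a time $T_\nu\in(0,\infty]$ and a unique continuous family of operators $\cX_s$, $0\le s<T_\nu$, such that}
\begin{equation}\label{A}
\boxed{\ \bra{z}\,\cU_t\ket{z'}=\int_F d^2w\int_\C d^2w'\ \braket{z}{\Omega_w}\ P^\nu_t[\sigma(\cX)](w,w')\ \braket{\Omega_{w'}}{z'}\ }
\end{equation}
{\it for all $z,z'\in\C$ and $0<t<T_\nu$. Moreover:}
\begin{enumerate}
\item[(i)] {\it In the stereographic chart, $T_\nu\to\infty$ and $\cX_s\to\cH_s$ locally uniformly in $s$ as $\nu\to\infty$.}
\item[(ii)] {\it In the elliptic chart, $\nu\ge\Lambda^2\kappa/2$ implies $T_\nu=\infty$ and $\|\cX_s-\cH_s\|\le\Lambda^2\kappa^2/(2\nu)$ for all $s\ge0$.}
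\item[(iii)] {\it If $\cH_s$ is constant in {\rm(ii)}, there is also a version with a time-independent action. Namely, {\rm(\ref{A})} holds for all $t>0$ with a constant $\cX$ obeying the same bound, if $\Omega_{w'}$ in the last factor is replaced by suitable vectors $\Omega^\nu_{w'}$. These do not depend on $t$ and differ from $\Omega_{w'}$ by $O(1/\nu)$ in ${\rm L}^2(F)$.}
\end{enumerate}

For the second result we pin both ends of the path. In the elliptic chart the points $\pm(w'+m_1+im_2)$, with integers $m_1$ and $m_2$, all have the same image under $Z$. With $N:=4j+4$ we therefore form the {\bf image sum}
\begin{equation}\label{K}
K^\nu_t[h](w,w'):=\sum_{\pm}\sum_{m_1,m_2\in\mathbb Z}\pm\,e^{2\pi iNm_2w_1'}\,P^\nu_t[h]\big(w,\pm(w'+m_1+im_2)\big).
\end{equation}
Its terms have Gaussian decay. In the stereographic chart we put $K:=P$.

\medskip\noindent
{\bf Result B (exponential convergence).} {\it Use the elliptic chart. Let $\cH=\cT(h)$ for a bounded measurable $h:\C\to\C$, and suppose that $\nu\ge40\|h\|_\infty$ and $\nu t\ge6$. Put $n:=\lceil\nu t\rceil$ and}
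\begin{equation}\label{weights}
\nu_l:=\frac{n+l}{2n}\,\nu\in[\nu/2,\nu],\qquad c_l:=\frac{(-1)^{n-l}(n+l)^n}{l!\,(n-l)!},\qquad l=0,\dots,n .
\end{equation}
{\it Then, with a constant $C_j$ that depends only on $j$,}
\begin{equation}\label{B}
\boxed{\ \sup_{w,w'\in F}\Big|\bra{\Omega_w}e^{-it\cH}\ket{\Omega_{w'}}-\sum_{l=0}^n c_l\,K^{\nu_l}_t[h](w,w')\Big|\le C_j\,e^{-2\nu t}.\ }
\end{equation}

The third result concerns (\ref{old}) itself. It involves the {\bf zero-energy resonance}
\begin{equation}
\chi(z):=\pi^{-1/2}(z^*)^{2j+1}(1+|z|^2)^{-j-1},
\end{equation}
which just fails to be square integrable.

\medskip\noindent
{\bf Result C (sharp rate of the original formula).} {\it Use the stereographic chart. Let $h$ be real and measurable with $(1+|z|)h(z)$ bounded. Put $\chi_0:=\chi$ and $\chi_{k+1}(z):=\int_\C d^2y\,\braket{z}{y}h(y)\chi_k(y)$. Then for fixed $t>0$ and $\nu\to\infty$, locally uniformly in $z$ and $z'$,}
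\begin{equation}\label{Cres}
\boxed{\ P^\nu_t[h](z,z')=\bra{z}e^{-it\cT(h)}\ket{z'}+\frac1{\ln\nu}\sum_{k,l=0}^\infty\frac{(-it)^{k+l}}{(k+l)!}\chi_k(z)\chi_l(z')^*+O\big((\ln\nu)^{-3/2}\big).\ }
\end{equation}
{\it For every such $h$ and $t$, the coefficient of $1/\ln\nu$ is non-zero for almost all $(z,z')$.}

\medskip\noindent
We add some comments.

\medskip\noindent
$\bullet$ Formula (\ref{A}) is an absolutely convergent Wiener integral with a scalar action that is local in time. In the stereographic chart it differs from the pre-limit expression in (\ref{old}) in two respects. The endpoints are integrated against coherent-state overlaps, and the $(2j+1)^2$ coupling constants of the Hamiltonian are renormalized. No new type of interaction is added to the action.

\medskip\noindent
$\bullet$ The {\bf renormalized Hamiltonian} $\cX_s$ does not depend on $z$, $z'$ or the final time $t$. It is computed from the causal equations (\ref{X}) and (\ref{Phi}) below, in which $\cU$ does not appear. It cannot be self-adjoint throughout, unless the $\cH_s$ are multiples of the identity; see the end of Sec.~\ref{secA}. Equation (\ref{Phi}) is a wave-operator equation of Bloch's type \cite{Blo,Bur2,SYB}. We use it in reverse, prescribing the effective generator and solving for the perturbation. The aim is similar to that of perfect lattice actions \cite{HN}.

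\medskip\noindent
$\bullet$ In Result B the signed path measure is independent of the Hamiltonian. A single image sum $K^\nu_t[h]$ has an error $O(1/\nu)$, as is usual for strong-coupling limits with a gap \cite{Bur1}. The weights (\ref{weights}) are those of Richardson extrapolation, which M\"obus \cite{Moe} has applied to the quantum Zeno limit to reach higher polynomial orders. The path integrand is exponentially large in $\nu t$, so we make no claim about numerical efficiency.

\medskip\noindent
$\bullet$ Since $h$ may be complex, (\ref{B}) also covers $e^{-t\cH}$. Integrating the diagonal over the bounded set $F$ gives the {\bf partition function} with the same exponential accuracy. For (\ref{old}), the corresponding pre-limit trace is infinite \cite{BLW2}.

\medskip\noindent
$\bullet$ Result C applies to every spin Hamiltonian. A minimal symbol has the required decay once its value at infinity is subtracted, and this subtraction only changes both sides by a common phase. Logarithmic threshold behavior of Pauli operators with integer flux is known from the resolvent expansions of Kova\v r\'\i k \cite{Kov}, which assume sufficiently fast decay of the field. We use a direct argument instead.

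\medskip\noindent
$\bullet$ Image sums appear in Ref.~\cite{BK} for a toroidal phase space. Holomorphic changes of variable appear in Ref.~\cite{Bod2}, where they relate resolvents of different Berezin--Toeplitz operators. Here the phase space remains the sphere, and the chart is chosen to create a gap.

\section{Proofs}

Following Refs.~\cite{DK,BLW2}, we realize $\C^{2j+1}$ as the null space of a magnetic Schr\"odinger operator. Sections \ref{secR} and \ref{secgap} construct this operator and bound its gap. The three results are then proved in turn.

\subsection{The regularizing operator}\label{secR}

We begin with some classical facts on theta functions \cite{Mum}. An entire function $f$ has level $L\in\mathbb N$ if
\[
f(w+1)=f(w),\qquad f(w+i)=e^{\pi L-2\pi iLw}f(w).
\]
Equivalently, $f(w)=\sum_nf_ne^{-\pi n^2/L+2\pi inw}$ with an $L$-periodic sequence $(f_n)$. For even $L$, the odd functions of level $L$ therefore form a space of dimension $L/2-1$.

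The functions (\ref{theta}) are even and of level $2$, so $\omega$ is odd and of level $4$. By the argument principle each $\theta_k$ has two zeros per unit cell. The substitutions $n\mapsto-n$ and $n\mapsto-2-n$ locate them at $\pm1/4$ for $\theta_1$ and at $\pm1/4+i/2$ for $\theta_0$. Thus $\rho>0$, and $Z$ is an even elliptic function of order two. Up to null sets it maps $F$ bijectively onto $\C$. In both charts a change of variables now gives
\begin{equation}\label{resol}
\int_Fd^2w\,h(Z(w))\,\ket{\Omega_w}\bra{\Omega_w}=\cT(h).
\end{equation}

In the elliptic chart, $F$ is a fundamental domain for the group of maps $\gamma w=\pm(w+m_1+im_2)$. The functions $\omega\theta_0^{2j-k}\theta_1^k$ are odd and of level $N$. Hence
\begin{equation}\label{trafo}
\ln\rho(\gamma w)=\ln\rho(w)+4\pi m_2^2+8\pi m_2w_2,\qquad \ket{\Omega_{\gamma w}}=e_\gamma(w)\ket{\Omega_w},
\end{equation}
where $e_\gamma(w):=\pm e^{-2\pi iNm_2w_1}$. We extend every $u\in{\rm L}^2(F)$ to the plane by the rule
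\begin{equation}\label{rule}
u(\gamma w)=e_\gamma(w)^*\,u(w).
\end{equation}

The scalar product of ${\rm L}^2(F)$ is written $(\cdot|\cdot)$. By (\ref{resol}), $(I\psi)(w):=\braket{\Omega_w}{\psi}$ defines an isometry $I:\C^{2j+1}\to{\rm L}^2(F)$. Let $E_0:=II^\dagger$. A symbol $h$ acts on ${\rm L}^2(F)$ as multiplication by $h\circ Z$, so that $I^\dagger hI=\cT(h)$.

Put $G:=\rho^{-j-1}$, $a:=(-\partial_2\ln G,\partial_1\ln G)$ and $B:=(j+1)\Delta\ln\rho\ge0$. With $D_k:=i\partial_k+a_k$ and $D:=D_1-iD_2=2iG\,\partial_w\,G^{-1}$ one has
\begin{equation}\label{R}
R:=D^\dagger D=D_1^2+D_2^2-B,\qquad DD^\dagger=D_1^2+D_2^2+B .
\end{equation}
In the stereographic chart, $R$ is the self-adjoint operator of Refs.~\cite{BLW1,BLW2}. In the elliptic chart, (\ref{trafo}) shows that $D_1$ and $D_2$ preserve the translation part of (\ref{rule}) and reverse parity. So $R$ is a symmetric elliptic operator on a line bundle over the torus, restricted to odd sections. As such it has a complete system of smooth eigenfunctions.

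As in the argument of Aharonov and Casher \cite{AC}, $Ru=0$ holds if and only if $(u/G)^*$ is entire. In the stereographic chart this function must be a polynomial of degree at most $2j$. In the elliptic chart it must be odd and of level $N$. In both cases the null space has dimension $2j+1$ and contains the range of $I$. Hence $E_0$ is the projector onto it, and
\begin{equation}\label{Q}
Q_\tau:=e^{-\tau R}(1-E_0)\longrightarrow0\quad\text{strongly as }\tau\to\infty .
\end{equation}

Next we identify the path integrals as operator kernels. Let $u$ be a bounded smooth solution of $Ru=\lambda u$ on the plane. Let $Y_s$ be the path integrand in (\ref{P}) for $h=0$ and final time $s$. By It\^o's formula, $e^{\nu\lambda s}Y_s\,u(b(s))$ is a local martingale for unpinned Brownian motion. It is bounded on $[0,t]$, and so
\begin{equation}\label{mart}
\int_\C d^2w'\,P^\nu_t[0](w,w')\,u(w')=e^{-\nu t\lambda}u(w)\qquad\text{for all }w .
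\end{equation}
If $u$ obeys (\ref{rule}), integrating it against $P$ over $\C$ is the same as integrating it against $K$ over $F$. By completeness of the eigenfunctions, $K^\nu_t[0]$ is therefore a kernel of $e^{-\nu tR}$ in the elliptic chart. In the stereographic chart the same statement is the Feynman--Kac--It\^o formula \cite{Sim,BLW2}.

Equation (\ref{trafo}) implies the covariance $P(\gamma w,\gamma w')=e_\gamma(w)^*P(w,w')\,e_\gamma(w')$. It follows that $K$ inherits from $P$ the pointwise Chapman--Kolmogorov equation and, for $h=0$, Hermitian symmetry. Expanding (\ref{P}) in powers of $h$ then gives the Dyson series. Thus $K^\nu_t[h]$ is a kernel of the solution $V_t$ of
\begin{equation}\label{Duh}
V_t=e^{-\nu tR}-i\int_0^tds\,e^{-\nu(t-s)R}\,h_s\,V_s .
\end{equation}

For pointwise statements with time-independent $h$, we split off a time interval of length $1/\nu$ at each end of the path, as in Ref.~\cite{BLW2}. For $\varepsilon\in\C$ define an operator, a linear functional and a vector by
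\[
L(\varepsilon):=R+i\varepsilon h,\qquad\alpha_w(\varepsilon)u:=\int_Fd^2x\,K^1_1[\varepsilon h](w,x)\,u(x),\qquad\beta_w(\varepsilon):=K^1_1[\varepsilon h](\cdot,w).
\]
Brownian scaling and the Chapman--Kolmogorov equation give, for $\nu t>2$,
\begin{equation}\label{split}
K^\nu_t[h](w,w')=\alpha_w(1/\nu)\,e^{-(\nu t-2)L(1/\nu)}\,\beta_{w'}(1/\nu).
\end{equation}
From (\ref{P}) we read off
\begin{equation}\label{gauss}
\big|P^1_1[\varepsilon h](w,x)\big|\le(4\pi)^{-1}\,e^{\|B\|_\infty+|\varepsilon|\|h\|_\infty}\,e^{-|w-x|^2/4}.
\end{equation}
So $\alpha_w$ and $\beta_w$ are entire in $\varepsilon$. For $|\varepsilon|\|h\|_\infty\le1$ their norms are bounded by a constant depending only on $j$. Finally, (\ref{mart}) and Hermitian symmetry yield
\begin{equation}\label{ends}
\alpha_w(0)=(\beta_w(0)|\,\cdot\,),\qquad\alpha_w(0)I=\bra{\Omega_w},\qquad I^\dagger\beta_w(0)=\ket{\Omega_w}.
\end{equation}

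\subsection{The spectral gap in the elliptic chart}\label{secgap}

We claim that in the elliptic chart, for every $j$,
\begin{equation}\label{gap}
\operatorname{spec}R\subset\{0\}\cup[20,\infty),\qquad\text{so that}\qquad\|Q_\tau\|\le e^{-20\tau}.
\end{equation}
The function $\rho$ is a double series over integers $n,n'$ of equal parity. Substituting $n=k+l$, $n'=k-l$ and applying Poisson summation in $k$ gives
\[
\rho(w)=e^{4\pi w_2^2}\,\vartheta(2w_1)\,\vartheta(2w_2),\qquad\vartheta(x):=\sum_{l\in\mathbb Z}e^{-\pi l^2+2\pi ilx}.
\]
Thus $\Delta\ln\rho=8\pi+\Delta\phi$ with the periodic function $\phi(w):=\ln\vartheta(2w_1)+\ln\vartheta(2w_2)$. Since $\sum_{l\ge1}le^{-\pi l^2}<0.0433$, we have $\vartheta>0.913$ and $|\vartheta'|<0.545$. Therefore $|\partial_k\phi|<1.2$ and $|\nabla\phi|^2<3$.

For a real periodic $f$ of Sobolev class $H^1$, integration by parts over the unit cell gives
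\[
0\le\int|\nabla f-f\nabla\phi|^2=\int\Big(|\nabla f|^2+\big(\Delta\phi+|\nabla\phi|^2\big)f^2\Big).
\]
Together with $B\ge\Delta\ln\rho$ this implies
\[
\int\big(|\nabla f|^2+Bf^2\big)\ge(8\pi-3)\int f^2 .
\]
Now let $Ru=\lambda u$ with $u\ne0$ and $\lambda>0$. Then $v:=Du$ is non-zero, $|v|$ is periodic, and $DD^\dagger v=\lambda v$. By (\ref{R}) and the diamagnetic inequality $|D_1v|^2+|D_2v|^2\ge|\nabla|v||^2$,
\[
\lambda\int|v|^2=\int\big(|D_1v|^2+|D_2v|^2+B|v|^2\big)\ge(8\pi-3)\int|v|^2 .
\]
As $8\pi-3>20$, this proves (\ref{gap}).

\subsection{Proof of Result A}\label{secA}

{\it Reformulation.} Let $\cX_s$ be any continuous family, and let $V_t$ solve (\ref{Duh}) with $h_s=\sigma(\cX_s)$. The right-hand side of (\ref{A}) converges absolutely, by the Gaussian bound on $P$, and equals $\bra{z}I^\dagger V_tI\ket{z'}$.

Define linear maps $\Phi_t:\C^{2j+1}\to{\rm L}^2(F)$ by $V_tI=(I+\Phi_t)\,\cU_t$. We have $RI=0$ and $\frac{d}{dt}\cU_t^{-1}=i\,\cU_t^{-1}\cH_t$. By the product rule, (\ref{Duh}) applied to $I$ is equivalent to
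\begin{equation}\label{lin}
\Phi_t=-i\int_0^tds\,e^{-\nu(t-s)R}\big[\sigma(\cX_s)(I+\Phi_s)-(I+\Phi_s)\cH_s\big].
\end{equation}
This linear equation has exactly one continuous solution. Formula (\ref{A}) holds on an interval $(0,T)$ if and only if $I^\dagger\Phi_t=0$ there. In that case the components of (\ref{lin}) along $E_0$ and $1-E_0$ give
\begin{align}
\cX_t+I^\dagger\sigma(\cX_t)\Phi_t&=\cH_t,\label{X}\\
\Phi_t&=-i\int_0^tds\,Q_{\nu(t-s)}\big[\sigma(\cX_s)(I+\Phi_s)-\Phi_s\cH_s\big].\label{Phi}
\end{align}
Conversely, let a continuous pair $(\cX,\Phi)$ satisfy (\ref{X}) and (\ref{Phi}). Then $I^\dagger\Phi_t=0$ by (\ref{Phi}), and the bracket in (\ref{lin}) has no component along $E_0$ by (\ref{X}). So (\ref{lin}) holds, and with it (\ref{A}).

\medskip\noindent
{\it Existence and uniqueness.} Let $\Phi$ lie in the ball $\|\Phi\|\le1/(2\Lambda)$. The linear map $\cX\mapsto I^\dagger\sigma(\cX)\Phi$ then has norm at most $1/2$. Hence (\ref{X}) has a unique solution $\cX_t(\Phi)$, and
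\begin{equation}\label{Xb}
\|\cX_t(\Phi)\|\le2\kappa,\qquad\|\cX_t(\Phi)-\cH_t\|\le2\Lambda\kappa\|\Phi\|,\qquad\|\cX_t(\Phi)-\cX_t(\Phi')\|\le4\Lambda\kappa\|\Phi-\Phi'\|.
\end{equation}
Put $\cN_t(\Phi):=\sigma(\cX_t(\Phi))(I+\Phi)-\Phi\cH_t$. Since $\Lambda\ge1$, we obtain on the ball
\begin{equation}\label{Nb}
\|\cN_t(\Phi)\|\le\tfrac72\Lambda\kappa,\qquad\|\cN_t(\Phi)-\cN_t(\Phi')\|\le9\Lambda^2\kappa\,\|\Phi-\Phi'\|.
\end{equation}
Extend $\cN_t$ to a globally Lipschitz map by radial retraction onto the ball. Picard iteration then gives a unique continuous solution on $[0,\infty)$ of the Volterra equation
\[
\Phi_t=-i\int_0^tds\,Q_{\nu(t-s)}\,\cN_s(\Phi_s).
\]
Let $T_\nu\in(0,\infty]$ be the first time at which $\|\Phi_t\|=1/(2\Lambda)$. On $[0,T_\nu)$ the pair $(\cX_t(\Phi_t),\Phi_t)$ solves (\ref{X}) and (\ref{Phi}). Any other continuous solution starts at $\Phi_0=0$ and coincides with this one until it reaches the boundary of the ball. It therefore coincides with it on all of $[0,T_\nu)$.

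\medskip\noindent
{\it Part (i).} Fix $T>0$ and put
\[
\delta_\nu:=\int_0^Tds\,\max_{\|\cY\|\le1}\|Q_{\nu s}\,\sigma(\cY)I\|.
\]
The ranges of all the maps $\sigma(\cY)I$ lie in one finite-dimensional space. So $\delta_\nu\to0$ by (\ref{Q}) and dominated convergence. For $t\le\min\{T,T_\nu\}$, equations (\ref{Phi}) and (\ref{Xb}) give
\[
\|\Phi_t\|\le2\kappa\delta_\nu+3\Lambda\kappa\int_0^tds\,\|\Phi_s\|.
\]
Gronwall's inequality yields $\|\Phi_t\|\le2\kappa\delta_\nu e^{3\Lambda\kappa T}$. Hence $T_\nu>T$ for large $\nu$, and $\cX_t\to\cH_t$ uniformly on $[0,T]$ by (\ref{Xb}).

\medskip\noindent
{\it Part (ii).} By (\ref{gap}) and (\ref{Nb}), for all $t$,
\[
\|\Phi_t\|\le\frac{7\Lambda\kappa}{40\nu}\le\frac7{20\Lambda}<\frac1{2\Lambda}.
\]
So $T_\nu=\infty$, and (\ref{Xb}) gives $\|\cX_t-\cH_t\|\le7\Lambda^2\kappa^2/(20\nu)$.

\medskip\noindent
{\it Part (iii).} The same estimates show that $\Phi\mapsto-i\int_0^\infty ds\,Q_{\nu s}\,\cN(\Phi)$ maps the ball into itself, with Lipschitz constant $9\Lambda^2\kappa/(20\nu)\le9/10$. Its fixed point $\Phi$ and $\cX:=\cX(\Phi)$ obey the bounds found in (ii). Also $I^\dagger\Phi=0$, the range of $\Phi$ lies in the domain of $R$, and $\nu R\Phi=-i(1-E_0)\cN(\Phi)$. Together with (\ref{X}) this says
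\[
\big(\nu R+i\sigma(\cX)\big)(I+\Phi)=i\,(I+\Phi)\,\cH .
\]
Consequently $I^\dagger e^{-t(\nu R+i\sigma(\cX))}(I+\Phi)=e^{-it\cH}$. This is the assertion, with $\braket{\Omega^\nu_w}{\psi}:=((I+\Phi)\psi)(w)$. The proof of Result A is complete.

\medskip
It remains to justify the comment on self-adjointness. If all $\cX_s$ are self-adjoint, then $V_t$ is a contraction, while $\|V_tI\psi\|^2=\|\psi\|^2+\|\Phi_t\,\cU_t\psi\|^2$. So $\Phi$ vanishes identically. By (\ref{X}) and (\ref{Phi}), $\cX_s=\cH_s$ and $\sigma(\cH_s)$ leaves the range of $I$ invariant. It then has an eigenfunction in this range. Such a function is non-zero almost everywhere, so $\sigma(\cH_s)$ is constant.

\subsection{Proof of Result B}

In this subsection $C$ denotes constants depending only on $j$. Put $\varepsilon_0:=40/\nu$ and consider complex $\varepsilon$ with $|\varepsilon|\le\varepsilon_0$, so that $\|\varepsilon h\|_\infty\le1$. If $\zeta$ has distance $d>1$ from the spectrum of $R$, the Neumann series gives $\|(\zeta-L(\varepsilon))^{-1}\|\le1/(d-1)$.

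By (\ref{gap}), the Riesz projector \cite{Kat}
\[
\Pi(\varepsilon):=\frac1{2\pi i}\oint_{|\zeta|=2}d\zeta\,(\zeta-L(\varepsilon))^{-1}
\]
is therefore analytic near the disc $|\varepsilon|\le\varepsilon_0$, and so is $L(\varepsilon)\Pi(\varepsilon)$. On the disc we have $\|\Pi\|\le2$ and $\|L\Pi\|\le4$. Moreover $\Pi(0)=E_0$ and $L(0)\Pi(0)=0$. Hence $A(\varepsilon):=L(\varepsilon)\Pi(\varepsilon)/\varepsilon$ is analytic as well, and the maximum principle gives $\|A(\varepsilon)\|\le4/\varepsilon_0=\nu/10$. From $A=\Pi A$ and $E_0A=iE_0h\Pi$ we obtain $A(0)=iE_0hE_0$.

The remaining spectrum is enclosed by the boundary of the half-strip $\{\operatorname{Re}\zeta\ge10,\ |\operatorname{Im}\zeta|\le10\}$. On this contour the resolvent has norm at most $1/9$. The contour integral for the semigroup thus gives, for $\tau\ge1$,
\begin{equation}\label{rest}
\big\|e^{-\tau L(\varepsilon)}(1-\Pi(\varepsilon))\big\|\le\frac{20+2/\tau}{18\pi}\,e^{-10\tau}\le e^{-10\tau}.
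\end{equation}

Fix $w,w'\in F$ and define
\[
f(\varepsilon):=\alpha_w(\varepsilon)\,e^{-(t-2\varepsilon)A(\varepsilon)}\,\Pi(\varepsilon)\,\beta_{w'}(\varepsilon).
\]
This function is analytic near the disc and bounded on it by $Ce^{\nu t/10}$. By (\ref{ends}), $f(0)=\bra{\Omega_w}e^{-it\cH}\ket{\Omega_{w'}}$. Put $\varepsilon_l:=1/\nu_l$. Since $\nu_lt-2\ge\nu t/2-2\ge1$, equations (\ref{split}) and (\ref{rest}) yield
\begin{equation}\label{near}
\big|K^{\nu_l}_t[h](w,w')-f(\varepsilon_l)\big|\le Ce^{-5\nu t}.
\end{equation}

The numbers $c_l=\prod_{k\ne l}\nu_l/(\nu_l-\nu_k)=\prod_{k\ne l}\varepsilon_k/(\varepsilon_k-\varepsilon_l)$ are the values at $0$ of the Lagrange polynomials for the nodes $\varepsilon_l$. By the residue theorem,
\[
f(0)-\sum_{l=0}^nc_lf(\varepsilon_l)=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon_0}\frac{d\zeta}{\zeta}\,f(\zeta)\prod_{l=0}^n\frac{\varepsilon_l}{\varepsilon_l-\zeta}.
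\]
As $\varepsilon_l\le\varepsilon_0/20$, each factor of the product has modulus at most $1/19$. Furthermore,
\[
\sum_{l=0}^n|c_l|\le\frac{(2n)^n2^n}{n!}\le(4e)^n .
\]
With (\ref{near}), the left-hand side of (\ref{B}) is therefore at most
\[
C\,e^{\nu t/10}\,19^{-n}+C\,(4e)^n\,e^{-5\nu t}.
\]
Since $\nu t\le n\le\nu t+1$, $\ln19>2.1$ and $\ln(4e)<3$, this proves Result B.

The same construction on the fixed disc $|\varepsilon|\le1/(1+\|h\|_\infty)$ gives $K^\nu_t[h](w,w')=f(0)+O(1/\nu)$ for fixed $t$, as stated in the comments.

\subsection{Proof of Result C}

We now work in the stereographic chart. Let $W$ be multiplication by $(1+|z|^2)^{-1/4}$, so that $W\chi\in{\rm L}^2(\C)$. The main task is to show, for $\tau\ge16$, the operator-norm estimate
\begin{equation}\label{key}
\Big\|WQ_\tau W-\frac{|W\chi)(W\chi|}{\ln\tau}\Big\|\le\frac{C}{(\ln\tau)^{3/2}} .
\end{equation}
This occupies the first two steps, in which all constants depend only on $j$. Let $\varphi$ be a unit vector and put $u:=Q_{\tau/2}\varphi$. By the spectral theorem,
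\[
\|u\|\le1,\qquad E_0u=0,\qquad\|Du\|^2\le1/\tau .
\]

\medskip\noindent
{\it Step 1: $u$ is close to a multiple of $\chi$.} We use H\"ormander's estimate \cite[Lemma 4.4.1]{Hor}, in one variable and complex conjugated. If $\phi$ is smooth and real with $\partial_z\partial_{z^*}\phi>0$, then $\partial_zf=g$ has a solution with
\[
\int|f|^2e^{-\phi}\le2\int\frac{|g|^2e^{-\phi}}{\partial_z\partial_{z^*}\phi},
\]
whenever the right-hand side is finite.

Take $\phi=(2j+4)\ln(1+|z|^2)$ and $g=\partial_z(u/G)=Du/(2iG)$. The right-hand side then equals $\|Du\|^2/(4j+8)$. The difference $u/G-f$ is entire in $z^*$ and square integrable with weight $e^{-\phi}$. It is thus a polynomial in $z^*$ of degree at most $2j+2$. With $u_k:=Gz^{*k}$ and $v:=Gf$ we have obtained
\[
u=\sum_{k=0}^{2j+2}p_ku_k+v,\qquad\|(1+|z|^2)^{-1}v\|\le\tau^{-1/2}.
\]

Put $\varrho:=\tau^{1/4}$, and let the subscripts $<$ and $>$ indicate integration over $|z|<\varrho$ and $|z|>\varrho$. Then $\|v\|_<\le2$. The $u_k$ are mutually orthogonal on the disc, so $|p_k|\,\|u_k\|_<\le3$. In particular,
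\[
|p_{2j+1}|\le C,\qquad|p_{2j+2}|\le C/\varrho .
\]
For $k\le2j$ we have $|u_k|\le(1+|z|^2)^{-1}$ and $(u_k|u)=0$. Hence
\[
|p_k|\,\|u_k\|_<^2\le|(u_k|v)_<|+|(u_k|u)_>|\le C\varrho\,\tau^{-1/2}+C/\varrho ,
\]
so that $|p_k|\le C/\varrho$ for these $k$ too.

Put $\xi:=\sqrt\pi\,p_{2j+1}$. Collecting the estimates, we find
\begin{align*}
\|W(u-\xi\chi)\|_<&\le C\big(\varrho^{3/2}\tau^{-1/2}+\varrho^{-1}+\varrho^{-1}\varrho^{1/2}\big),\\
\|W(u-\xi\chi)\|_>&\le\|Wu\|_>+|\xi|\,\|W\chi\|_>\le C\varrho^{-1/2}.
\end{align*}
The three terms in the first line come from $v$, from $k\le2j$ and from $k=2j+2$. Thus
\begin{equation}\label{step1}
\|W(u-\xi\chi)\|\le C\tau^{-1/8},\qquad|\xi|\le C .
\end{equation}

\medskip\noindent
{\it Step 2: the value of $\xi$.} Let $r:=|z|$. We have $|\chi|^2\le1/(\pi r^2)$. For $r\ge1$ we also have $|\chi|^2\ge1/(Cr^2)$ and $|\chi|^2=1/(\pi r^2)+O(r^{-4})$.

Write the angular Fourier component of $u$ that has the angular dependence of $\chi$ as $\chi(z)q(r)$. The operator $D$ maps different angular components to orthogonal ones, so $\int d^2z\,|\chi|^2|q'|^2\le1/\tau$. The Cauchy--Schwarz inequality gives $|q(r)-q(1)|\le Cr\tau^{-1/2}$ for $r\ge1$. Restricting (\ref{step1}) to the annulus $1\le r\le2$ then shows $|q(1)-\xi|\le C\tau^{-1/8}$. Therefore
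\begin{equation}\label{q}
|q(r)-\xi|\le C\big(r\tau^{-1/2}+\tau^{-1/8}\big)\qquad\text{for }r\ge1 .
\end{equation}

Introduce the truncated resonance $\tilde\chi:=\chi\cdot\max\{1-r^2/\tau,0\}$. It satisfies
\[
E_0\tilde\chi=0,\qquad\|D\tilde\chi\|^2\le4/\tau,\qquad\|\tilde\chi\|^2=\ln\tau+O(1),\qquad(\tilde\chi|\chi)=\ln\tau+O(1).
\]
The unit disc contributes $O(1)$ to $(\tilde\chi|u)$. Using (\ref{q}) outside it, we get
\[
(\tilde\chi|u)=\xi\ln\tau+O(1).
\]
On the other hand, $(1-e^{-x})^2\le x$ for $x\ge0$ implies $\|\tilde\chi-Q_{\tau/2}\tilde\chi\|^2\le(\tau/2)\|D\tilde\chi\|^2\le2$. Hence
\[
(\tilde\chi|u)=(Q_{\tau/2}\tilde\chi|\varphi)=(\tilde\chi|\varphi)+O(1).
\]
So $\xi=(\tilde\chi|\varphi)/\ln\tau+O(1/\ln\tau)$. All bounds are uniform in $\varphi$, and (\ref{step1}) becomes the operator-norm statement
\[
WQ_{\tau/2}=\frac{|W\chi)(\tilde\chi|}{\ln\tau}+O\Big(\frac1{\ln\tau}\Big).
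\]
Multiplying this by its adjoint and using $\|\tilde\chi\|^2=\ln\tau+O(1)$ proves (\ref{key}).

\medskip\noindent
{\it Step 3: the Dyson series.} From now on constants may also depend on $h$, on $t$, and on a compact set containing $z$ and $z'$. Put $\eta_z:=\beta_z(0)$ and $t':=t-2/\nu$. The semigroup in (\ref{split}) is contractive, and $\alpha_z$ and $\beta_{z'}$ are analytic. Thus
\[
P^\nu_t[h](z,z')=\big(\eta_z\big|e^{-t'(\nu R+ih)}\eta_{z'}\big)+O(1/\nu).
\]
By (\ref{gauss}), $\|W^{-1}\eta_z\|$ is locally bounded in $z$. By assumption, $\tilde h:=W^{-2}h$ is bounded. With $M(\tau):=We^{-\tau R}W$, the scalar product equals
\begin{equation}\label{dyson}
\sum_{n=0}^\infty(-i)^n\int ds_1\cdots ds_n\,\big(W^{-1}\eta_z\big|M(\nu s_0)\,\tilde h\,M(\nu s_1)\cdots\tilde h\,M(\nu s_n)\,W^{-1}\eta_{z'}\big),
\end{equation}
where the integral runs over all $s_k\ge0$ with $s_0+\dots+s_n=t'$.

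We compare $M(\nu s)$ with the $s$-independent operator
\[
M_\nu:=WE_0W+\frac{|W\chi)(W\chi|}{\ln\nu}.
\]
For large $\nu$ both have norm at most $2$. For $\nu^{-1/2}\le s\le t$, estimate (\ref{key}) gives
\[
\|M(\nu s)-M_\nu\|\le C(\ln\nu)^{-3/2}+C\,|\ln s|\,(\ln\nu)^{-2}.
\]
The interval $s<\nu^{-1/2}$ is short, so $\int_0^tds\,\|M(\nu s)-M_\nu\|\le C(\ln\nu)^{-3/2}$.

Now replace the factors $M(\nu s_k)$ in (\ref{dyson}) by $M_\nu$, one at a time. The term with $n=0$ changes by $O((\ln\nu)^{-3/2})$. For $n\ge1$, the $n$th term changes by at most
\[
C\,(n+1)\,\big(2\|\tilde h\|_\infty\big)^n\,\frac{t^{n-1}}{(n-1)!}\,(\ln\nu)^{-3/2},
\]
which is summable in $n$. Replacing $t'$ by $t$ afterwards costs $O(1/\nu)$. Hence
\[
P^\nu_t[h](z,z')=\sum_{n=0}^\infty\frac{(-it)^n}{n!}\big(W^{-1}\eta_z\big|M_\nu(\tilde hM_\nu)^n\,W^{-1}\eta_{z'}\big)+O\big((\ln\nu)^{-3/2}\big).
\]

The series is an entire function of $1/\ln\nu$. By (\ref{ends}), its constant term is $\bra{z}e^{-it\cT(h)}\ket{z'}$. In its linear term exactly one factor $M_\nu$ contributes the rank-one part. Since $\chi_k=(E_0h)^k\chi$, the coefficient is
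\[
\sum_{k,l=0}^\infty\frac{(-it)^{k+l}}{(k+l)!}\,(\eta_z|\chi_k)\,(\chi_l|\eta_{z'}).
\]
Each $\chi_k$, including $\chi_0$, is a bounded smooth solution of $R\chi_k=0$. So $(\eta_z|\chi_k)=\chi_k(z)$ by (\ref{mart}), and (\ref{Cres}) follows.

Finally, divide the coefficient by $G(z)G(z')$. The quotient is a polynomial in $z^*$ and $z'$. For $k\ge1$ the degree of $\chi_k/G$ is at most $2j$, so the monomial $(z^*z')^{2j+1}$ occurs with coefficient $1/\pi$. The polynomial is therefore non-zero and vanishes only on a null set. This completes the proof of Result C.

\end{document}
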